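\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amsthm,amssymb,enumitem,hyperref}
\usepackage[textwidth=150mm,textheight=230mm,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sD}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathfrak I_2}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\title{\Large\bfseries The sharp uniqueness threshold for the weakly damped\\ forced periodic KdV equation}
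\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The periodic Korteweg--de Vries equation with damping coefficient $\gamma\ge0$ is considered for mean-zero data in $H^s$ and time-dependent forces in $L^1_{\rm loc}H^\sigma$, where $-1\le s<0$ and $s\le\sigma\le0$. Solutions are understood as strong limits of smooth solutions, and they always exist. We prove that they are unique for all data and forces if and only if $s+\sigma\ge-1$. Below this line, an arbitrarily small datum and an arbitrarily small force, continuous in time, can produce a continuum of solutions. Thus the $H^{-1}$ well-posedness of KdV survives forcing in $L^2$, but not in any negative Sobolev space. When the datum and the force have the same regularity, the exact threshold is $H^{-1/2}$. Uniqueness follows from symplectic duality for the Birkhoff map and a correction of the actions which absorbs the damping. Non-uniqueness comes from a chain of forced instabilities that carries a perturbation from infinite frequency to a fixed frequency in finite time.
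\end{abstract}

{\small\noindent\textbf{Keywords:} KdV equation; weak damping; non-uniqueness; sharp well-posedness; Birkhoff coordinates.\par
\noindent\textbf{MSC 2020:} 35Q53, 35A02, 37K10, 37L05.\par}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:kdv}
 u_t+u_{xxx}-3\partial_x(u^2)+\gamma u=f(t,x),\qquad u(0)=u_0,
\end{equation}
on $\T=\R/2\pi\mathbb Z$, with $\gamma\ge0$. The datum and the force are real-valued and have zero spatial mean.

When $\gamma=0$ and $f=0$, the smooth flow extends continuously to $H^{-1}$ \cite{KT,KV}. Both proofs use complete integrability, which damping and forcing destroy. Shan \cite{Shan} recently showed that the compactness supplied by the integrable structure persists for time-independent $f\in L^2$. He obtained trajectories from every datum in $H^{-1}$ as strong limits of smooth solutions. Their uniqueness was left open, and the long-time dynamics were therefore described by a multivalued semiflow.

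This raises the question of whether a force can really make the evolution multivalued. We show that it can, and we determine the exact range of Sobolev exponents in which this happens.

\subsection{Notation}

We write $\ip pq=\frac1{2\pi}\int_\T pq\,dx$, $\widehat q(n)=\ip q{e^{-inx}}$, and
\[
 \norm q_{H^s}^2=\sum_{n\in\mathbb Z}\max\{1,|n|\}^{2s}|\widehat q(n)|^2,\qquad
 \norm q_{s,\kappa}^2=\sum_{n\in\mathbb Z}(|n|+\kappa)^{2s}|\widehat q(n)|^2 .
\]
The space $H^s_0$ consists of the real elements of $H^s$ with zero mean, and $L^2_0=H^0_0$. Gradients are taken with respect to $\ip\cdot\cdot$. The KdV vector field is $X(q)=-q'''+6qq'$.

The space $h^r$ of complex sequences with $\norm z_r^2=\sum_{n\ge1}n^{2r}|z_n|^2<\infty$ is regarded as a real Hilbert space. We abbreviate $\norm z=\norm z_0$ and denote the $n$th unit sequence by $e_n$. Sequences are multiplied coordinatewise. The symbol $P_{\le N}$ denotes sharp truncation, both for Fourier series and for sequences.

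\subsection{Main results}

Throughout the paper,
\begin{equation}\label{eq:range}
 -1\le s<0,\qquad s\le\sigma\le0 .
\end{equation}
A \emph{smooth solution} is a solution of \eqref{eq:kdv} whose datum is smooth and whose force is locally bounded in time with values in every $H^m_0$. Such solutions are global and unique by the classical energy estimates; see \cite{Kato,BZ}.

\begin{definition}\label{def:traj}
Let $u_0\in H^s_0$ and $f\in L^1_{\rm loc}([0,\infty);H^\sigma_0)$. A path $u\in C([0,\infty);H^s_0)$ with $u(0)=u_0$ is a \emph{trajectory} for $(u_0,f)$ if there are smooth solutions $u_j$, with forces $f_j$, such that for every $T>0$
\[
 u_j\to u\ \text{ in }C([0,T];H^s),\qquad f_j\to f\ \text{ in }L^1([0,T];H^\sigma).
\]
\end{definition}

For $\gamma=0$ and $f=0$, the solutions of \cite{KT,KV} are trajectories. The primitive trajectories of \cite{Shan} correspond to $(s,\sigma)=(-1,0)$ and the choice $f_j=P_{\le\nu_j}f$.

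\begin{theorem}\label{thm:main}
Let $\gamma\ge0$ and assume \eqref{eq:range}. Every pair $(u_0,f)\in H^s_0\times L^1_{\rm loc}([0,\infty);H^\sigma_0)$ admits a trajectory. The trajectory is unique for every such pair if and only if
\[
 s+\sigma\ge-1 .
\]
In that case $(u_0,f)\mapsto u$ is continuous with values in $C([0,T];H^s_0)$ for each $T>0$.
\end{theorem}

The condition $s+\sigma\ge-1$ says precisely that $\ip u{\partial_x^{-1}f}$, the Hamiltonian of the forcing term, is continuous on the phase space. Its necessity is the principal result of the paper, and it holds in the following stronger form.

\begin{theorem}\label{thm:branch}
Let $\gamma\ge0$, assume \eqref{eq:range}, and let $s+\sigma<-1$. There are $u_0\in H^s_0$ and $f\in C([0,\infty);H^\sigma_0)$, with $\norm{u_0}_{H^s}+\sup_t\norm{f(t)}_{H^\sigma}$ arbitrarily small, such that:
\begin{enumerate}
\item the pair $(u_0,f)$ admits a continuum of trajectories;
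\item two of them differ at a sequence of times tending to zero;
\item each of them is a limit of smooth solutions with the truncated forces $P_{\le\nu}f$.
\end{enumerate}
\end{theorem}

For data in $H^{-1}$, uniqueness therefore holds for forces in $L^1_tL^2_x$ and fails for forces in $C_tH^\sigma_x$, for every $\sigma<0$. On the diagonal $s=\sigma$ it holds exactly when $s\ge-1/2$. Below this exponent, even a solution starting from rest can branch.

\begin{corollary}\label{cor:zero}
Let $\gamma\ge0$ and $-1\le s=\sigma<-1/2$. There is an arbitrarily small $f\in C([0,\infty);H^\sigma_0)$ for which $(0,f)$ admits a continuum of trajectories.
\end{corollary}

The forces we construct oscillate rapidly in time. No claim is made about time-independent forces when $s+\sigma<-1$.

\subsection{Previous results}

For the conservative periodic equation, Bourgain \cite{Bourgain} proved global well-posedness in $L^2$. The contraction method was extended to $H^{-1/2}$ in \cite{KPV,CKSTT}. Christ, Colliander, and Tao \cite{CCT} showed that the flow is not uniformly continuous below this exponent, because the frequency of a wave depends strongly on its amplitude; see also Kappeler and Molnar \cite{KM}. Continuity nevertheless holds down to $H^{-1}$, as proved by Kappeler and Topalov \cite{KT} with Birkhoff coordinates and by Killip and Vi\c san \cite{KV} with commuting flows. Molinet \cite{Molinet} showed that it fails below $H^{-1}$.

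The damped and forced equation was studied by Ghidaglia \cite{Ghidaglia} at positive regularity, and by Goubet \cite{Goubet} and Erdo\u gan and Tzirakis \cite{ET} in $L^2$. Tsugawa \cite{Tsugawa} and Yang \cite{Yang} constructed the semigroup and its attractor for $s>-3/8$ and $s\ge-1/2$, respectively. Shan \cite{Shan} reached $H^{-1}$ without uniqueness. Section~\ref{sec:compact} adapts his compactness argument, which uses the perturbation determinant of \cite{KVZ}.

Non-unique generalized solutions of the unforced equation below $L^2$ were constructed by Christ \cite{Christ} and by Gismondi, Ma, Pathak, and Radu \cite{GMPR}. Their nonzero solutions with zero datum cannot be strong limits of smooth solutions, by \cite{KT}. The branching in Theorem~\ref{thm:branch} occurs within the class of such limits.

Two general ideas in our construction have precedents. A force was used to sustain an instability, and so to destroy uniqueness, by Vishik \cite{Vishik} and by Albritton, Bru\'e, and Colombo \cite{ABC} for fluid equations. A cascade from high to low frequencies is the mechanism in \cite{Christ}. In the uniqueness proof, the correction of the actions is built from $\tr(R_\lambda R_\mu)/(\lambda-\mu)^2$. This expression generates the second logarithmic derivatives of the KdV tau function; see Bertola, Dubrovin, and Yang \cite{BDY}.

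\subsection{Proof strategy and organization}

In Birkhoff coordinates, KdV is a system of oscillators with actions $I_n=n|z_n|^2$ and frequencies $\omega_n\approx n^3-6I_n$. To compare two solutions one must control their frequency difference in $\ell^\infty$, and for this it suffices to control their action difference in $\ell^1$. The contribution of the force to $\dot I$ lies in $\ell^1$ when $s+\sigma\ge-1$. The damping has no such gain. We show instead that its contribution is $-2\gamma I$ plus the derivative, along the KdV flow, of an $\ell^1$-valued function.

For non-uniqueness, consider a mode $N$ of amplitude $|z_N|=N^{-a}$. Under a resonant force of size $b$ in this coordinate, the phase difference $\phi$ of two solutions approximately obeys the pendulum equation
\[
 \ddot\phi=12N^{1-a}b\,\sin\phi .
\]
The mode is small in $H^s$ if $a>1+s$, and the force is small in $H^\sigma$ if $b\ll N^{-1-\sigma}$. When $s+\sigma<-1$, the growth rate can thus be a positive power of $N$.

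We place such modes at widely separated frequencies $N_k$. Once the phase difference at $N_{k+1}$ is of order one, a force at frequency $N_{k+1}+N_k$ creates a polynomially small difference at $N_k$. The pendulum at $N_k$ then amplifies it to order one. The durations of these steps are summable, so the first perturbation can be placed at an arbitrarily high frequency.

Section~\ref{sec:prelim} collects the facts about the integrable structure. Section~\ref{sec:compact} proves compactness and existence, and Section~\ref{sec:unique} proves uniqueness. One step of the cascade is analyzed in Section~\ref{sec:cascade}. The main results are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Birkhoff coordinates}

The following known results are rescaled to period $2\pi$. Our coordinates are the usual complex Birkhoff coordinates divided by $\sqrt n$, so that $H^{-1}_0$ corresponds to $h^0$.

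\begin{theorem}\label{thm:birkhoff}
There is a map $\Omega:H^{-1}_0\to h^0$, with inverse $\Psi$, which has the following properties. Put $z=\Omega(q)$ and $I_n=n|z_n|^2$.
\begin{enumerate}
\item For every $r\ge0$, $\Omega:H^{r-1}_0\to h^r$ is a real analytic diffeomorphism. Moreover, $\Omega(0)=0$ and $D\Omega(0)q=(\widehat q(n)/n)_{n\ge1}$.
\item The map $\Omega$ is canonical: the brackets $\ip{\nabla F}{\partial_x\nabla G}$ of the functions $z_n,\bar z_m$ equal those of their linearizations at zero. In particular, the flow of $\partial_x\nabla I_n$ rotates $z_n$ at unit speed and fixes the other coordinates.
\item For smooth $q$, the KdV Hamiltonian $H$ depends only on the actions, and $D\Omega_n(q)[X(q)]=i\omega_nz_n$ with $\omega_n=\partial H/\partial I_n$. Also $\frac12\norm q_{L^2}^2=\sum nI_n$ and $\Omega(q(-\,\cdot))=\bar z$.
\item The map $I\mapsto((\omega_n-n^3)/n)_{n\ge1}$ extends analytically, with values in $\ell^\infty$, to a neighborhood of the nonnegative cone in the space with norm $\sum|I_n|/n$. At $I=0$ one has $\omega_n=n^3$ and $\partial\omega_n/\partial I_m=-6\delta_{nm}$.
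\end{enumerate}
\end{theorem}

Parts (i)--(iii) are from \cite{KP,KMT,KST} and are summarized in \cite[Section~1]{KM}. The reflection property is in \cite[Addendum to Theorem~1.1]{KMo}. Part (iv) follows from \cite[Theorem~1.2(i)]{KM} and the expansion of the frequencies stated before it.

We write $\omega_n(z)$ for the frequencies as functions of $z\in h^0$. Since $\frac12\norm q_{L^2}^2$ generates translations,
\begin{equation}\label{eq:transl}
 \partial_x\Psi(z)=D\Psi(z)[\sD z],\qquad (\sD z)_n=inz_n,
\end{equation}
whenever $\Psi(z)$ is smooth.

The next lemma shows that the differential of the Birkhoff map preserves one additional derivative, even when the base point lies only in $H^{-1}$.

\begin{lemma}\label{lem:dual}
Let $0\le r\le1$. The maps $z\mapsto D\Psi(z)\in\cL(h^r,H^{r-1}_0)$ and $q\mapsto D\Omega(q)\in\cL(H^{r-1}_0,h^r)$ are smooth on $h^0$ and $H^{-1}_0$, respectively. In particular, locally uniformly in $z\in h^0$,
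\begin{equation}\label{eq:dual}
 \norm{D^{j+1}\Psi(z)[\zeta_0,\dots,\zeta_j]}_{H^{r-1}}\le C_j\norm{\zeta_0}_r\norm{\zeta_1}\cdots\norm{\zeta_j}.
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta\in h^1$ put $\Lambda_\zeta(z)=2\sum n\operatorname{Im}(\zeta_n\bar z_n)$. The map $\zeta\mapsto\Lambda_\zeta$ is an isomorphism from $h^1$ onto $(h^0)^*$. The bracket relations give the standard identity
\[
 D\Psi(z)[\zeta]=\partial_x\nabla(\Lambda_\zeta\circ\Omega)(q)=\partial_xD\Omega(q)^*\Lambda_\zeta,\qquad q=\Psi(z),
\]
first for smooth $q$ and finitely supported $\zeta$, and then by density; compare \cite[Section~2]{KMo}. The adjoint $D\Omega(q)^*:(h^0)^*\to H^1_0$ is an isomorphism depending analytically on $q\in H^{-1}_0$. Hence $D\Psi(z):h^1\to L^2_0$ is an isomorphism depending analytically on $z\in h^0$, and its inverse is $D\Omega(q)$. This proves the case $r=1$. The case $r=0$ is Theorem~\ref{thm:birkhoff}(i), and interpolation of each derivative gives the others.
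\end{proof}

\begin{lemma}\label{lem:freq}
Put $y_m=\bigl||\tilde z_m|^2-|z_m|^2\bigr|$. For $z,\tilde z$ in a compact subset of $h^0$, or in a small ball about zero,
\begin{equation}\label{eq:freq1}
 |\omega_n(\tilde z)-\omega_n(z)|\le C\sum_m\min\{n,m^2/n\}\,y_m\le C\sum_m m\,y_m .
\end{equation}
In the small ball we also have
\begin{equation}\label{eq:freq2}
 \bigl|\omega_n(\tilde z)-\omega_n(z)+6n(|\tilde z_n|^2-|z_n|^2)\bigr|
 \le C(\norm z^2+\norm{\tilde z}^2)\sum_m\min\{n,m^2/n\}\,y_m .
\end{equation}
The constants are independent of $n$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:birkhoff}(iv) gives $|\partial\omega_n/\partial I_m|\le Cn/m$ locally uniformly. This matrix is symmetric, since at smooth potentials it is the Hessian of $H$. It is therefore bounded by $C\min\{n/m,m/n\}$. Integration along the segment joining the two action sequences proves \eqref{eq:freq1}. Near zero, analyticity gives $|\partial\omega_n/\partial I_m+6\delta_{nm}|\le C(n/m)\sum_l I_l/l$, and the same argument proves \eqref{eq:freq2}.
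\end{proof}

\subsection{Perturbation determinant}

For $\kappa\ge1$ let $A_\kappa(q)=(\kappa^2-\partial_x^2)^{-1/2}q(\kappa^2-\partial_x^2)^{-1/2}$. When $\norm{A_\kappa(q)}_{\rm op}\le1/4$, set $\alpha_\kappa=\tr(A_\kappa-\log(1+A_\kappa))$. With absolute constants, and with $\HS$ the Hilbert--Schmidt class,
\begin{equation}\label{eq:det}
 \norm{A_\kappa(q)}_{\HS}^2\asymp\kappa^{-1}\norm q_{-1,\kappa}^2,\qquad
 \alpha_\kappa(q)\asymp\norm{A_\kappa(q)}_{\HS}^2 .
\end{equation}
The first relation needs no smallness. For smooth $q$,
\begin{equation}\label{eq:det2}
 D\alpha_\kappa(q)[p]=\tr\bigl(A_\kappa(q)(1+A_\kappa(q))^{-1}A_\kappa(p)\bigr),\qquad D\alpha_\kappa(q)[X(q)]=0 .
\end{equation}
See \cite{KVZ}, \cite[Section~6]{KV}, and \cite[Sections~2--3]{Shan}.

\section{A priori estimates and compactness}\label{sec:compact}

In this section and the next, $\gamma$ may be any real number. This will allow us to reverse time in Section~\ref{sec:proofs}. If $u$ is a smooth solution, then $z=\Omega(u)$ satisfies
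\begin{equation}\label{eq:coord}
 \dot z_n=i\omega_n(z)z_n+D\Omega_n(u)[f-\gamma u].
\end{equation}

\begin{proposition}\label{prop:compact}
Let $u_j$ be smooth solutions whose data converge in $H^s_0$ and whose forces $f_j$ converge in $L^1([0,T];H^s_0)$. Then $\{u_j\}$ is relatively compact in $C([0,T];H^s_0)$.
\end{proposition}

\begin{proof}
As long as $\norm{A_\kappa(u_j)}_{\rm op}\le1/4$, the relations \eqref{eq:det} and \eqref{eq:det2} give
\[
 \frac d{dt}\alpha_\kappa(u_j)\le C|\gamma|\alpha_\kappa(u_j)+C\alpha_\kappa(u_j)^{1/2}\norm{A_\kappa(f_j)}_{\HS}.
\]
Gronwall's inequality then bounds $\norm{A_\kappa(u_j)}_{\HS}$ by $C\kappa^{-1/2}$, uniformly in $j$. By continuity, the smallness condition persists on $[0,T]$ for all $\kappa\ge\kappa_0$, with $\kappa_0$ independent of $j$. We obtain
\begin{equation}\label{eq:tail}
 \sup_{t\le T}\norm{u_j(t)}_{s,\kappa}\le C\Bigl(\norm{u_j(0)}_{s,\kappa}+\int_0^T\norm{f_j}_{s,\kappa}\,dt\Bigr),\qquad\kappa\ge\kappa_0,
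\end{equation}
with $-1$ in place of $s$. For $-1<s<0$ we have $\norm q_{s,\kappa}^2\asymp\sum_{l\ge0}(2^l\kappa)^{2s+2}\norm q_{-1,2^l\kappa}^2$, so Minkowski's inequality gives \eqref{eq:tail} as stated.

The right side of \eqref{eq:tail} tends to zero as $\kappa\to\infty$, uniformly in $j$. Hence all the states $u_j(t)$ lie in a compact subset of $H^s_0$, and their images under $\Omega$ lie in a compact subset of $h^{1+s}$. By \eqref{eq:coord},
\[
 \Bigl|\frac d{dt}\Omega_n(u_j)\Bigr|\le C_n(1+\norm{f_j}_{H^{-1}}),
\]
and the right side is uniformly integrable. Each coordinate is thus equicontinuous, and the tails are uniformly small in $h^{1+s}$. The Arzel\`a--Ascoli theorem and the continuity of $\Psi$ complete the proof.
\end{proof}

Approximating $(u_0,f)$ by smooth pairs and taking a diagonal subsequence, we obtain a trajectory for every pair.

\section{Modified actions and uniqueness}\label{sec:unique}

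\subsection{The correction of the actions}

The following proposition describes the effect of the damping on the actions. It is not needed when $\gamma=0$.

\begin{proposition}\label{prop:B}
There are real $C^1$ functions $B_n$ on $H^{-1}_0$ such that $B=(B_n):H^{-1}_0\to\ell^1$ and $DB:H^{-1}_0\to\cL(H^{-1}_0,\ell^1)$ are locally Lipschitz, and
\begin{equation}\label{eq:B}
 DB_n(q)[X(q)]=DI_n(q)[q]-2I_n(q)\qquad\text{for smooth }q .
\end{equation}
\end{proposition}

We begin with an algebraic identity. For smooth $q$, let $\mathcal M(x,\lambda)$ be the monodromy matrix of $\psi''=(q-\lambda)\psi$ over $[x,x+2\pi]$, in the variables $(\psi,\psi')$. Put $\Delta=\tr\mathcal M$ and
\[
 R_\lambda=\frac{\mathcal M-\Delta/2}{\sqrt{\Delta^2-4}},\qquad g_\lambda=(R_\lambda)_{12}.
\]
Let $\Gamma_n$ be disjoint contours around the spectral gaps. Up to an absolute constant, $I_n=\oint_{\Gamma_n}\lambda\,\partial_\lambda\Delta\,(\Delta^2-4)^{-1/2}d\lambda$. Since $\nabla\Delta=2\pi\mathcal M_{12}$, it follows that
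\begin{equation}\label{eq:gradI}
 \nabla I_n=c_*\oint_{\Gamma_n}g_\lambda\,d\lambda
\end{equation}
modulo constants, with an absolute constant $c_*$ and the canonical branch of the root; see \cite[Section~7]{KP}.

\begin{lemma}\label{lem:tau}
Let $q$ be smooth, and let $\lambda\ne\mu$ be points where $\Delta^2\ne4$. Then
\[
 D\ip{\tr R_\lambda R_\mu}1\,[X(q)]=12(\lambda-\mu)^2\,D\ip q{g_\lambda}\,[g_\mu'] .
\]
\end{lemma}

\begin{proof}
For a periodic function $\varphi$ define
\[
 V_\lambda(\varphi)=\begin{pmatrix}-\varphi'/2&\varphi\\(q-\lambda)\varphi-\varphi''/2&\varphi'/2\end{pmatrix},\qquad
 K_\lambda\varphi=-\tfrac12\varphi'''+2(q-\lambda)\varphi'+q'\varphi .
\]
The spectral problem has matrix $U_\lambda=V_\lambda(1)$. The equation $R_\lambda'=[U_\lambda,R_\lambda]$ gives $R_\lambda=V_\lambda(g_\lambda)$ and $K_\lambda g_\lambda=0$. The only nonzero entry of $V_\lambda(\varphi)'-[U_\lambda,V_\lambda(\varphi)]$ is the lower left one, which equals $K_\lambda\varphi$. This zero-curvature relation implies
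\begin{equation}\label{eq:lax}
 DR_\lambda[K_\lambda\varphi]=[V_\lambda(\varphi),R_\lambda],\qquad
 Dg_\lambda[K_\lambda\varphi]=\varphi g_\lambda'-\varphi'g_\lambda .
\end{equation}

Write $g=g_\lambda$, $h=g_\mu$, $Z=hg'-h'g$, and $\mathcal C=[R_\lambda,R_\mu]$. Then
\[
 \mathcal C_{12}=-Z,\qquad \mathcal C_{21}=qZ+\lambda gh'-\mu hg'+\tfrac12(g''h'-h''g').
\]
Since $(\tr R_\lambda R_\mu)'=\tr((U_\lambda-U_\mu)\mathcal C)=(\lambda-\mu)Z$, we have $\ip Z1=\ip g{h'}=0$. The equation $K_\lambda g=0$ now gives $\ip{g''}{h'}=-2\ip qZ$. Hence $\ip{\mathcal C_{21}}1=-\ip qZ$.

Next, $K_\lambda h=2(\mu-\lambda)h'$, so \eqref{eq:lax} yields
\[
 D\ip qg[h']=\frac{\ip qZ}{2(\mu-\lambda)} .
\]
Finally, $X(q)=K_\lambda(2q+4\lambda)$, and
\[
 V_\lambda(2q+4\lambda)-V_\mu(2q+4\mu)=(\lambda-\mu)\begin{pmatrix}0&4\\2q-4\lambda-4\mu&0\end{pmatrix}.
\]
By \eqref{eq:lax}, the left side of the asserted identity is the mean of the trace of this matrix times $\mathcal C$. It equals $-6(\lambda-\mu)\ip qZ$, as required.
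\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Let $\mathsf R_n^\vartheta$ denote multiplication of $z_n$ by $e^{i\vartheta}$. We regard functions of $q$ also as functions of $z$. For $m\ne n$ set
\[
 Q_{nm}=\operatorname{Re}\frac{c_*^2}{12}\oint_{\Gamma_n}\oint_{\Gamma_m}\frac{\ip{\tr R_\lambda R_\mu}1}{(\lambda-\mu)^2}\,d\mu\,d\lambda,
 \qquad Q_n=-\sum_{m\ne n}\frac mnQ_{nm},
\]
and define
\[
 B_n(z)=\frac1{2\pi}\int_0^{2\pi}(\vartheta-\pi)\,Q_n(\mathsf R_n^\vartheta z)\,d\vartheta .
\]

\emph{A uniform bound.} Fix $q^0\in H^{-1}_0$ and write $q=v'$. In the variables $(\psi,\psi'-v\psi)$, the spectral problem has matrix $\left(\begin{smallmatrix}v&1\\-\lambda-v^2&-v\end{smallmatrix}\right)$. This change of variables is independent of $\lambda$. It therefore preserves $\Delta$ and $\tr R_\lambda R_\mu$, and extends them analytically to complex $v\in L^2$.

Put $\lambda=k^2$ and divide the second variable by $k$. The matrix becomes
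\[
 k\begin{pmatrix}0&1\\-1&0\end{pmatrix}+v\begin{pmatrix}1&0\\0&-1\end{pmatrix}+O(|v|^2/|k|).
\]
Let $|k|\ge1$ and $|\operatorname{Im}k|\le1$. By Gronwall's inequality, the fundamental matrix and its inverse are bounded on $[0,2\pi]$ and Lipschitz in $v$ on bounded subsets of $L^2$, uniformly in $k$. After the rotation is removed, the second term contains only the factors $ve^{\pm2ikx}$. For fixed $v$ their primitives tend uniformly to zero, so $\Delta(k^2,q^0)-2\cos2\pi k\to0$ as $\operatorname{Re}k\to\infty$.

For large $n$ we take $\Gamma_n=\{k^2:|k-n/2|=1/8\}$, and we fix the finitely many remaining contours. On a complex neighborhood of $q^0$ we then have, for all $n$ and $\lambda\in\Gamma_n$,
\[
 |\Delta^2-4|\ge C^{-1},\qquad |(R_\lambda)_{11}|+n|(R_\lambda)_{12}|+n^{-1}|(R_\lambda)_{21}|\le C
\]
in the variables $(\psi,\psi'-v\psi)$. The length of $\Gamma_n$ is $O(n)$, and $\operatorname{dist}(\Gamma_n,\Gamma_m)\ge C^{-1}|n^2-m^2|$. The double integral is thus analytic on this neighborhood and bounded by
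\[
 C\,\frac{nm\,(n/m+m/n)}{(n^2-m^2)^2}\le\frac C{(n-m)^2}.
\]
By Cauchy's estimates, the derivatives of $Q_{nm}$ of any fixed order satisfy the same bound near every compact subset of $h^0$.

\emph{Summability.} If $z_n=0$, the $n$th gap is closed and $\mathcal M=\pm1$ at the double eigenvalue. Then $R_\lambda$ is holomorphic inside $\Gamma_n$, so $Q_{nm}=0$. This holds for smooth potentials, and hence for all by density. The same is true if $z_m=0$. Consequently,
\[
 Q_{nm}(z)=\int_0^1\!\!\int_0^1D^2Q_{nm}(z^{\tau,\tau'})[z_ne_n,z_me_m]\,d\tau\,d\tau',
\]
where $z^{\tau,\tau'}$ is obtained by multiplying $z_n$ by $\tau$ and $z_m$ by $\tau'$.

For each $z^0\in h^0$, the set $\{z:|z_l|\le|z^0_l|\text{ for all }l\}$ is compact. Hence, for $z$ near $z^0$, $0\le j\le2$, and unit vectors $\zeta^1,\dots,\zeta^j$,
\[
 |D^j(Q_{nm}\circ\mathsf R_n^\vartheta)(z)[\zeta^1,\dots,\zeta^j]|\le\frac{C\,w_nw_m}{(n-m)^2},\qquad w_l=|z_l|+\sum_i|\zeta^i_l| .
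\]
The kernel $\frac m{n(n-m)^2}\le\frac1{(n-m)^2}+\frac1{n|n-m|}$ is bounded on $\ell^2$. Indeed, the first term is a summable convolution kernel and the second is Hilbert--Schmidt. Thus the series for $Q_n$ converges locally in $C^2$, and $B$, $DB$, $D^2B$ are locally bounded with values in $\ell^1$. This proves the Lipschitz assertions.

\emph{The identity.} Let $q$ be smooth, put $F_n=DI_n(q)[q]$, and let $\partial_m$ denote differentiation along $\mathsf R_m^\vartheta$. Lemma~\ref{lem:tau} and \eqref{eq:gradI} give $\partial_mF_n=DQ_{nm}[X]$ for $m\ne n$. Since $F_n$ is translation invariant, $\sum_mm\,\partial_mF_n=0$. Therefore $\partial_nF_n=DQ_n[X]$. The KdV flow commutes with $\mathsf R_n^\vartheta$, so integration by parts yields
\[
 DB_n[X]=F_n(z)-\frac1{2\pi}\int_0^{2\pi}F_n(\mathsf R_n^\vartheta z)\,d\vartheta .
\]
The last integral is that of the one-form $\ip q{\partial_x^{-1}dq}$ over the circle $\vartheta\mapsto\Psi(\mathsf R_n^\vartheta z)$. The differential of this form is a constant multiple of the symplectic form. By Stokes' theorem and Theorem~\ref{thm:birkhoff}(ii), the integral is unchanged when $\Psi$ is replaced by $D\Psi(0)$. In that case $I_n$ is quadratic in $q$, and the integrand is $2I_n$. This proves \eqref{eq:B}.
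\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
Assume \eqref{eq:range} and $s+\sigma\ge-1$, and let $f\in L^1([0,T];H^\sigma_0)$. Suppose that each of $u,\tilde u\in C([0,T];H^s_0)$ is a limit in $C([0,T];H^{-1})$ of smooth solutions whose forces tend to $f$ in $L^1([0,T];H^{-1})$. If $u(0)=\tilde u(0)$, then $u=\tilde u$.
\end{proposition}

\begin{proof}
Put $W=I+\gamma B$. By \eqref{eq:B}, smooth solutions satisfy
\begin{equation}\label{eq:W}
 \frac d{dt}W(u)+2\gamma W(u)=DI(u)[f]+2\gamma^2B(u)+\gamma DB(u)[f-\gamma u].
\end{equation}
Each component of \eqref{eq:coord} and \eqref{eq:W} passes to the limit in integral form. Both equations therefore hold for $u$ and $\tilde u$.

Let $z=\Omega(u)$, $\tilde z=\Omega(\tilde u)$, $d(t)=\norm{\tilde z-z}_{1+s}$, and $m(t)=1+\norm{f(t)}_{H^\sigma}$. The two paths have compact range, on which locally Lipschitz maps are Lipschitz. By Lemma~\ref{lem:dual},
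\[
 \norm{D\Omega(u)[f]}_{1+\sigma}\le Cm,\qquad\norm{D\Omega(\tilde u)[f]-D\Omega(u)[f]}_{1+\sigma}\le Cmd .
\]
Now $DI_n(u)[f]=2n\operatorname{Re}(\bar z_nD\Omega_n(u)[f])$. The hypothesis $s+\sigma\ge-1$ enters through the inequality
\[
 \sum_nn|z_n||\zeta_n|\le\norm z_{1+s}\norm\zeta_{1+\sigma}.
\]
It shows, together with Proposition~\ref{prop:B}, that the right sides of \eqref{eq:W} for the two paths differ by at most $Cmd$ in $\ell^1$. Since the initial states agree,
\[
 \norm{I(\tilde u(t))-I(u(t))}_{\ell^1}\le Cd(t)+C\int_0^tm\,d\,dt' .
\]
By \eqref{eq:freq1}, the same bound holds for $\sup_n|\omega_n(\tilde z)-\omega_n(z)|$. The frequencies are real, so \eqref{eq:coord} gives
\[
 \frac d{dt}|\tilde z_n-z_n|\le|\omega_n(\tilde z)-\omega_n(z)||z_n|+\bigl|D\Omega_n(\tilde u)[f-\gamma\tilde u]-D\Omega_n(u)[f-\gamma u]\bigr| .
\]
We integrate, take the $h^{1+s}$ norm, and use Lemma~\ref{lem:dual} with $r=1+s$. This gives $d(t)\le C\int_0^tm\,d\,dt'$, and Gronwall's inequality implies $d=0$.
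\end{proof}

\section{The instability cascade}\label{sec:cascade}

From now on $\gamma\ge0$ and $s+\sigma<-1$. Since $s\le\sigma$, we have $s<-1/2$. We may therefore fix $a$, $\delta$, and an integer $m_0$ such that
\[
 1+s<a<\min\{\tfrac12,-\sigma\},\qquad0<10\delta<\min\{a,\,1-2a,\,-\sigma-a\},\qquad m_0\delta\ge10 .
\]
For a large integer $N_0$ define
\[
 N_{k+1}=N_k^{m_0},\qquad\eps_k=N_k^{-a},\qquad\beta_k=N_k^\delta .
\]
Here $\eps_k$ is the amplitude of the mode $N_k$, and $\beta_k$ will be its growth rate. For $k\ge1$,
\begin{equation}\label{eq:scales}
 N_{k-1}^{10}\le\beta_k,\qquad\beta_k^{10}\le\min\{\eps_k^{-1},\,N_k\eps_k^2,\,N_k^{-\sigma}\eps_k\},\qquad\eps_k\le N_{k-1}^{-100}.
\end{equation}
These inequalities are used below without further mention.

Constants may depend on $s,\sigma,\gamma,a,\delta,m_0$, but not on $N_0$ or on the indices of the construction. The symbol $o(1)$ denotes a quantity tending to zero as $N_0\to\infty$, with the same uniformity. All states lie in a fixed small ball of $h^0$ on which \eqref{eq:dual}, \eqref{eq:freq1}, and \eqref{eq:freq2} hold uniformly. On this ball $\omega_n=n^3+O(n)$.

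\subsection{Lacunary states}

Let $\mathcal Z_k$ be the set of sequences supported in $\{N_1,\dots,N_k\}$ with $|z_{N_i}|\le2\eps_i$, and let $\mathcal Z_0=\{0\}$. The damping will be handled through the map
\[
 E(z)=\Psi(z)-D\Psi(z)[z],\qquad DE(z)[\zeta]=-D^2\Psi(z)[z,\zeta].
\]
Part (ii) of the next lemma says that a high mode is almost invisible to the damping and to forces of lower frequency. Part (iii) computes the interaction that makes it visible.

\begin{lemma}\label{lem:lac}
Let $k\ge1$, $N=N_{k-1}$, $M=N_k$, and $w\in\mathcal Z_{k-1}$.
\begin{enumerate}
\item For $z\in\mathcal Z_k$ we have $\norm{E(z)}_{L^2}=o(1)$.
\item Let $F=E$, or let $F=D\Psi(\cdot)[c]$ with $c=P_{\le N}c$ and $\norm c\le1$. If $0\le r,\tilde r\le2\eps_k$, then
\[
 \norm{F(w+\tilde re^{i(\theta+\phi)}e_M)-F(w+re^{i\theta}e_M)}_{H^{-1}}\le C\Bigl(\eps_k|\tilde r-r|+\frac NM|\phi|\Bigr).
\]
\item For $\zeta,\eta\in\mathbb C$,
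\[
 \norm{D^2\Psi(w)[\zeta e_M,\eta e_{M+N}]-4\operatorname{Re}(\bar\zeta\eta e^{iNx})}_{H^{-1}}\le CM^{-1/2}|\zeta||\eta| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We first observe that
\begin{equation}\label{eq:onegap}
 \Psi(\zeta e_M)(x)=M^2\,\Psi(M^{-1}\zeta e_1)(Mx).
\end{equation}
Indeed, the only possible open gap of the potential on the right is the $M$th. By the formula for $\norm q_{L^2}^2$, its $M$th coordinate has modulus $|\zeta|$. For real $\zeta$ the potential is even, so this coordinate is real. It equals $\zeta$ by analyticity and the formula for $D\Omega(0)$. Translation gives the general case.

Let $|\zeta|\le2\eps_k$ and $0\le\tau\le1$. By \eqref{eq:onegap}, the $L^2$ norm of $D^2\Psi(\tau\zeta e_M)[\zeta e_M,\zeta e_M]$ is $O(\eps_k^2)$. Adding $w$ to the base point changes this function by $O(N\eps_k^2)$ in $L^2$, by \eqref{eq:dual} with $r=1$ and $\zeta_0=w$. The same estimate bounds $D^2\Psi(w+\tau\zeta e_M)[w,\zeta e_M]$ by $CN\eps_k$. Hence
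\[
 \norm{E(w+\zeta e_M)-E(w)}_{L^2}\le CN_{k-1}\eps_k .
\]
Summation over $k$ proves (i).

(ii) Let $z=w+\zeta e_M\in\mathcal Z_k$. By \eqref{eq:transl} and its derivative in $z$,
\[
 \partial_xF(z)=M\,DF(z)[i\zeta e_M]+DF(z)[\sD w],
\]
with the additional term $D\Psi(z)[\sD c]$ in the second case. In both cases $\norm{F(z)}_{L^2}\le CN$, by (i) or \eqref{eq:dual}. It follows that
\[
 \norm{DF(z)[i\zeta e_M]}_{H^{-1}}\le CN/M,
\]
which bounds the angular derivative. Now take $|\zeta|=\eps_k$ with arbitrary argument. Since $DF$ is Lipschitz, we get, for all $|\zeta'|\le2\eps_k$ and $\eta\in\mathbb C$,
\[
 \norm{DF(w+\zeta'e_M)[\eta e_M]}_{H^{-1}}\le C\Bigl(\frac N{M\eps_k}+\eps_k\Bigr)|\eta|\le C\eps_k|\eta| .
\]
This bounds the radial derivative.

(iii) Consider the following Wirtinger derivatives at $w$:
\[
 \psi_1=\partial_{\bar z_M}\Psi,\quad\psi_2=\partial_{z_{M+N}}\Psi,\quad
 p_-=\partial_{\bar z_M}\partial_{z_{M+N}}\Psi,\quad p_+=\partial_{z_M}\partial_{z_{M+N}}\Psi .
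\]
The second derivative in (iii) is $2\operatorname{Re}(\bar\zeta\eta p_-+\zeta\eta p_+)$. Apply $\partial_{\bar z_M}\partial_{z_{M+N}}$ to the identity $D\Psi(z)[i\omega(z)z]=X(\Psi(z))$. The frequencies depend only on the actions and $w_M=w_{M+N}=0$, so their derivatives do not contribute. We obtain
\begin{equation}\label{eq:p}
 i(\omega_{M+N}-\omega_M)p_-=6(\psi_1\psi_2)'+6(\Psi(w)p_-)'-p_-'''-Dp_-[i\omega w].
\end{equation}

In the same way, \eqref{eq:transl} gives $p_-'=iNp_-+Dp_-[\sD w]$. Iterating, we find $\norm{\partial_x^jp_-}_{H^{-1}}\le CN^j$ for $j\le3$. Since $\norm{\Psi(w)}_{L^2}\le CN$, the last three terms of \eqref{eq:p} are $O(N^3)$ in $H^{-1}$. By \eqref{eq:dual} with $\zeta_0=w$,
\[
 \norm{\psi_1-Me^{-iMx}}_{L^2}+\norm{\psi_2-(M+N)e^{i(M+N)x}}_{L^2}\le CN .
\]
Also $\norm{\psi_2'}_{L^2}\le CM^2$ by \eqref{eq:transl}, so $\norm{\psi_2}_{L^\infty}\le CM^{3/2}$. Therefore
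\[
 \psi_1\psi_2=M(M+N)e^{iNx}+O(NM^{3/2})\quad\text{in }L^2 .
\]
As $\omega_{M+N}-\omega_M=3NM(M+N)+O(M)$, equation \eqref{eq:p} gives $p_-=2e^{iNx}+O(M^{-1/2})$ in $H^{-1}$.

At $w=0$, the analogue of \eqref{eq:p} gives $p_+=-2e^{i(2M+N)x}$. Hence $\norm{p_+}_{L^2}\le CN$ for general $w$, by \eqref{eq:dual}. The identity $p_+'=i(2M+N)p_++Dp_+[\sD w]$ then yields $\norm{p_+}_{H^{-1}}\le CN/M$.
\end{proof}

\subsection{A controlled pair of solutions}

Fix $K\ge2$. A \emph{control} is a Lipschitz function $c(t)$ with values in the sequences supported in a fixed finite set. It defines a reference path by
\begin{equation}\label{eq:ref}
 \dot z=(i\omega(z)-\gamma)z+c,\qquad z(0)=\sum_{k=1}^K\eps_ke_{N_k}.
\end{equation}
The function $u=\Psi(z)$ is then a smooth solution of \eqref{eq:kdv} with force
\begin{equation}\label{eq:force}
 f=D\Psi(z)[c]+\gamma E(z).
\end{equation}
Let $\tilde u$ be a second smooth solution with the same force. By \eqref{eq:coord}, $\tilde z=\Omega(\tilde u)$ satisfies
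\begin{equation}\label{eq:second}
\begin{gathered}
 \dot{\tilde z}=(i\omega(\tilde z)-\gamma)\tilde z+c+\cR,\\
 \cR=D\Omega(\tilde u)\bigl[(D\Psi(z)-D\Psi(\tilde z))[c]+\gamma(E(z)-E(\tilde z))\bigr].
\end{gathered}
\end{equation}
We write $\omega=\omega(z)$ and $\tilde\omega=\omega(\tilde z)$. Our controls will not affect the moduli of the modes $N_k$ in the reference path. Thus
\[
 z_{N_k}=r_ke^{i\theta_{N_k}},\qquad r_k(t)=\eps_ke^{-\gamma t},\qquad1\le k\le K .
\]

\begin{definition}\label{def:sep}
The pair is \emph{separated at level $k$} at a given time if $c=0$, $z\in\mathcal Z_K$, and $\tilde z_{N_k}=(r_k+\rho)e^{i(\theta_{N_k}+\phi)}$, where
\[
 \frac1{10}\le\phi\le\frac12,\qquad|\rho|\le\frac{\beta_k}{N_k\eps_k},\qquad
 \norm{\tilde z-P_{\le N_{k-1}}z-\tilde z_{N_k}e_{N_k}}\le\frac{\beta_k^2}{N_k}.
\]
\end{definition}

\begin{proposition}\label{prop:step}
Let $N_0$ be large and $1\le k<K$. Suppose that the pair is separated at level $k+1$ at a time $t_0\le\sum_{i>k}\beta_i^{-1/2}$. Then the control can be continued so that the pair is separated at level $k$ at a time $t_1\le t_0+\beta_k^{-1/2}$.

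On $[t_0,t_1]$ the control is supported in $\{N_k,N_{k+1}+N_k\}$, satisfies $\norm c_{1+\sigma}\le\beta_k^{-1}$, and has a Lipschitz constant bounded independently of $K$. Moreover, $z$ belongs to $\mathcal Z_K$ apart from the coordinate $N_{k+1}+N_k$, whose modulus is at most $N_{k+1}^{-2}$.
\end{proposition}

The proof occupies the next two subsections. We abbreviate
\[
 L=N_{k-1},\quad N=N_k,\quad M=N_{k+1},\qquad(\eps,\beta)=(\eps_k,\beta_k),\quad(\bar\eps,\bar\beta)=(\eps_{k+1},\beta_{k+1}),
\]
and set $S=\bar\beta^3/M$. All times are $o(1)$, so $r_i=\eps_i(1+o(1))$. The modes $N_i$ of $z$ with $i\ge k+2$ have total norm $O(M^{-100})$. The numbers $y_m$ are those of Lemma~\ref{lem:freq}.

\subsection{Transfer to the lower frequency}

In this step the phase difference at $M$ creates an amplitude difference of size $S$ at $N$. We work on $[t_0,t']$, where $t'=t_0+\bar\beta^{-2}$.

\emph{The control.} Fix a nonzero $\chi_0\in C_c^\infty(0,1)$ with $0\le\chi_0\le1$. Let $\rho$ and $\phi$ refer to the mode $M$, as in Definition~\ref{def:sep}, and put
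\[
 \chi(t)=\chi_0(\bar\beta^2(t-t_0)),\qquad e^{i\phi(t_0)}-1=\varrho e^{i\varpi},\qquad G=\frac{N\bar\beta^5}{M\bar\eps}.
\]
Then $1/11\le\varrho\le1/2$ and $G\le\bar\eps$. We prescribe
\[
 z_{M+N}=\frac{iG\chi}{3NM(M+N)}\,e^{i(\theta_M+\theta_N+\varpi)},\qquad\dot\theta_{N_i}=\omega_{N_i},
\]
and define $c=\eta e_{M+N}$ by \eqref{eq:ref}. All the actions are prescribed, so the phases are found by integration. Since $\omega_M+\omega_N-\omega_{M+N}=-3NM(M+N)+O(M)$,
\begin{equation}\label{eq:eta}
 \eta=G\chi e^{i(\theta_M+\theta_N+\varpi)}+O(G/M).
\end{equation}
Both $\eta$ and $z_{M+N}$ vanish at $t_0$ and $t'$. We have $|z_{M+N}|\le M^{-2}$ and $\norm c_{1+\sigma}\le CM^{1+\sigma}G\le C\bar\beta^{-4}$. By \eqref{eq:freq1}, the Lipschitz constant of $\eta$ is bounded independently of $K$.

\emph{The coupling term.} Let $w=P_{\le N}z$ and
\[
 \xi=\tilde z-w-\tilde z_Me_M-z_{M+N}e_{M+N}.
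\]
We argue by continuity under the assumptions
\begin{equation}\label{eq:boot1}
 \norm\xi\le\frac{\bar\beta^4}M,\qquad|\rho|\le\frac{2\bar\beta}{M\bar\eps},\qquad|\phi-\phi(t_0)|\le\bar\beta^{-1/2},
\end{equation}
which hold strictly at $t_0$. Up to errors of norm $O(\bar\beta^4/M)$, we have $z=w+z_Me_M$ and $\tilde z=w+\tilde z_Me_M$. Lemma~\ref{lem:lac}(ii) therefore gives
\[
 \norm{E(z)-E(\tilde z)}_{H^{-1}}\le C\bar\beta^4/M .
\]
Put $\zeta=\tilde z_M-z_M$, so that $\zeta=\bar\eps e^{i(\theta_M+\varpi)}(\varrho+o(1))$. Since $\bar\beta^4/M\le\bar\eps^2$ and $M^{-1/2}\le\bar\eps$, Taylor's formula and Lemma~\ref{lem:lac}(iii) give
\[
 (D\Psi(z)-D\Psi(\tilde z))[c]=-4\operatorname{Re}(\bar\zeta\eta e^{iNx})+O(G\bar\eps^2)\quad\text{in }H^{-1}.
\]
The main term is $O(G\bar\eps/N)$ in $H^{-1}$, and $G\bar\eps/N=\bar\beta^5/M$. Both errors are $o(\bar\beta^5/M)$. Using \eqref{eq:eta} and $D\Omega(\tilde u)=D\Omega(0)+o(1)$, we conclude that
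\begin{equation}\label{eq:Rtransfer}
 \cR=-\frac{\bar\beta^5}M\bigl(2\varrho\chi e^{i\theta_N}e_N+o(1)\bigr)\quad\text{in }h^0 .
\end{equation}

\emph{Integration.} For $n\ne M$, equations \eqref{eq:ref} and \eqref{eq:second} give
\[
 \dot\xi_n=(i\tilde\omega_n-\gamma)\xi_n+i(\tilde\omega_n-\omega_n)(w+z_{M+N}e_{M+N})_n+\cR_n .
\]
Under \eqref{eq:boot1} we have $\sum y_m\le C\bar\beta^4/M$. Hence \eqref{eq:freq1} gives $|\tilde\omega_n-\omega_n|\le CN\bar\beta^4/M=o(\bar\beta^5/M)$ for $n\le N$. For $n=M+N$, the middle term is $O(1/M)$. Recall that $\norm{\xi(t_0)}\le\bar\beta^2/M$ and $\dot\theta_N=\omega_N$. Integration of \eqref{eq:Rtransfer} yields
\begin{equation}\label{eq:xi}
 \norm{\xi(t)}\le CS,\qquad e^{-i\theta_N(t)}\xi_N(t)=-S\Bigl(2\varrho\bar\beta^2\int_{t_0}^t\chi+o(1)\Bigr).
\end{equation}

For the mode $M$ we have $|\dot\rho+\gamma\rho|\le\norm\cR$, so $|\rho|\le\bar\beta/(M\bar\eps)+CS$. Furthermore,
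\[
 |\dot\phi|\le|\tilde\omega_M-\omega_M|+\frac{C\norm\cR}{\bar\eps}
 \le C\Bigl(\frac{N^2}M\norm\xi+M\bar\eps|\rho|+M(\norm\xi+M^{-2})^2+1\Bigr)\le C\bar\beta .
\]
Thus $|\phi-\phi(t_0)|\le C/\bar\beta$. These bounds improve \eqref{eq:boot1}, which therefore holds on all of $[t_0,t']$.

From now on $\phi$ refers to the mode $N$, and we write
\[
 \tilde z_N=(r_k-p)e^{i(\theta_N+\phi)} .
\]
By \eqref{eq:xi} and \eqref{eq:boot1}, at time $t'$ we have
\begin{equation}\label{eq:seed}
 C^{-1}S\le p\le CS,\qquad|\phi|\le\frac{CS}\eps,\qquad\norm\xi\le CS,\qquad\bar\eps\,\bigl||\tilde z_M|-r_{k+1}\bigr|\le\frac{2\bar\beta}M .
\end{equation}

\subsection{Amplification}

For $t\ge t'$ we use the control
\[
 c=-ib\chi(t)e^{i\theta_N}e_N,\qquad b=\frac{\beta^2}{12N\eps},
\]
where a new cutoff $0\le\chi\le1$ is chosen below. This control preserves $|z_N|=r_k$ and gives $\dot\theta_N=\omega_N-b\chi/r_k$. Note that $b=o(\eps)$ and $\norm c_{1+\sigma}\le\beta^{-8}$.

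The two solutions still have different phases at $M$. This difference is much larger than $S$, so we leave it out of the error to be estimated. Let $\hat z_M$ have the argument of $\tilde z_M$, or any argument if $\tilde z_M=0$, and the modulus $e^{-\gamma(t-t')}|\tilde z_M(t')|$. With $w=P_{\le L}z$, define
\[
 d=S+\norm{\tilde z-w-\tilde z_Ne_N-\hat z_Me_M}
\]
and the scaled variables
\[
 P=\frac{\beta p}b,\qquad J=\frac{\beta d}b,\qquad Y_\pm=P\pm\phi .
\]
By \eqref{eq:seed}, there is a constant $C_0$ such that at time $t'$
\begin{equation}\label{eq:start}
 M^{-1}\le Y_+=o(1),\qquad Y_-=(1+o(1))Y_+,\qquad J\le C_0Y_+ .
\end{equation}
We argue by continuity in the region
\begin{equation}\label{eq:cone}
 0<Y_+\le1,\qquad|Y_-|\le2Y_+,\qquad J\le(C_0+2)Y_+ .
\end{equation}
There $|P|,|\phi|\le\frac32Y_+$, and $|p|+d\le Cb/\beta=o(\eps)$.

\emph{The coupling term.} We claim that
\begin{equation}\label{eq:Ramp}
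 \norm\cR\le C(d+\eps|p|+b\eps|\phi|).
\end{equation}
Let $F=D\Psi(\cdot)[c]+\gamma E$. We pass from $z$ to $\tilde z$ in four steps and estimate the change of $F$ in $H^{-1}$.
\begin{enumerate}
\item Removing the modes above $M$ costs $O(M^{-100})$.
\item Replacing $z_M$ by $\hat z_M$ costs $C(\bar\beta+N)/M\le S$, by Lemma~\ref{lem:lac}(ii) at level $k+1$ and \eqref{eq:seed}.
\item Replacing $z_N$ by $\tilde z_N$ changes the control term by at most $Cb(|p|+\eps|\phi|)$. In the absence of the mode $M$, it changes $E$ by at most $C(\eps|p|+L|\phi|/N)$, by Lemma~\ref{lem:lac}(ii) at level $k$. The presence of that mode adds $C\bar\eps(|p|+\eps|\phi|)$.
\item Adding the remaining part of $\tilde z$ costs $Cd$.
\end{enumerate}
Since $\bar\eps\le b\le\eps$ and $L/N\le12b\eps$, this proves \eqref{eq:Ramp}.

\emph{The frequencies.} We have $y_N\le C\eps|p|$ and $\sum_{m\le L}y_m\le Cd$. The remaining modes satisfy
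\[
 \sum_{m>L,\ m\ne N}y_m\le C(d^2+\bar\eps d+\bar\beta/M)\le C\eps d,
\]
because $\bar\beta/M=S/\bar\beta^2\le\eps d$. Lemma~\ref{lem:freq} and $L^2/N\le N\eps$ now give
\begin{equation}\label{eq:freqamp}
 \tilde\omega_N-\omega_N=12N\eps\bigl(p+o(1)(|p|+d)\bigr),\qquad
 \max_{n\le L}|\tilde\omega_n-\omega_n|\le CL(d+\eps|p|).
\end{equation}

\emph{The pendulum.} Writing the $N$th component of \eqref{eq:second} in polar coordinates, we find
\[
 \dot p=b\chi\sin\phi-\gamma p+O(\norm\cR),\qquad
 \dot\phi=\tilde\omega_N-\omega_N+O\Bigl(\frac{b|\phi|}\eps+\frac{b|p|}{\eps^2}+\frac{\norm\cR}\eps\Bigr).
\]
The components entering $d$ have moduli $|\tilde z_n-z_n|$ for $n\le L$, $\bigl||\tilde z_M|-|\hat z_M|\bigr|$ for $n=M$, and $|\tilde z_n|$ for the other $n\ne N$. Only the first group is affected by the frequencies. Hence $\dot d\le CL(d+\eps|p|)+\norm\cR$.

Let a prime now denote $\beta^{-1}d/dt$. Using \eqref{eq:Ramp}, \eqref{eq:freqamp}, $12N\eps b=\beta^2$, and $b=o(\eps)$, we obtain in the region \eqref{eq:cone}
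\begin{equation}\label{eq:pend}
 P'=\chi\sin\phi+o(1)Y_+,\qquad\phi'=P+o(1)Y_+,\qquad J'\le\frac{CL}\beta J+C\eps Y_+ .
\end{equation}
In particular, $J'\le o(1)Y_+$.

We let $\chi$ rise linearly from $0$ to $1$ in time $\beta^{-2}$, keep it equal to $1$ until $Y_+=1/2$, and then let it fall linearly to $0$ in time $\beta^{-2}$. The final time is $t_1$. On each of the two short intervals, $Y_\pm$ change by $o(1)Y_+$ and $J$ increases by at most $o(1)Y_+$.

While $\chi=1$ we have $|\phi|\le3/4$, so $|\sin\phi-\phi|\le|\phi|^3/6\le Y_+/7$. Thus
\[
 |Y_+'-Y_+|\le\tfrac16Y_+,\qquad|Y_-'+Y_-|\le\tfrac16Y_+ .
\]
It follows that $Y_+'\ge\frac56Y_+$, and that $|Y_-|-\frac14Y_+$ and $J-Y_+$ are nonincreasing. Together with \eqref{eq:start}, this shows that the solution stays in the interior of \eqref{eq:cone}. It also shows that $Y_+$ reaches $1/2$, with
\[
 t_1-t_0\le\bar\beta^{-2}+3\beta^{-1}\log M\le\beta^{-1/2}.
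\]
Here we used $\log M=m_0\log N$.

At time $t_1$ we have $Y_+=\frac12+o(1)$ and $|Y_-|\le\frac18+o(1)$. Both $P$ and $\phi$ therefore lie in $[\frac1{10},\frac12]$, and $|p|\le b/\beta\le\beta/(N\eps)$. The integral of $Y_+$ in the scaled time is bounded, and $L\beta^{-1}\log M=o(1)$. Gronwall's inequality in \eqref{eq:pend} thus gives $J(t_1)\le C(J(t')+\eps)$. Consequently,
\[
 \norm{\tilde z-w-\tilde z_Ne_N}\le d+2\bar\eps\le C\Bigl(S+\frac{\eps b}\beta+\bar\eps\Bigr)\le\frac{C\beta}N\le\frac{\beta^2}N .
\]
The pair is separated at level $k$. This completes the proof of Proposition~\ref{prop:step}.\qed

\section{Branching trajectories and the sharp threshold}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
For each $K\ge2$, let $z^K(0)$ be as in \eqref{eq:ref}. Obtain $\tilde z^K(0)$ by multiplying the coordinate $N_K$ by $e^{i/4}$. The pair is separated at level $K$ at time zero. Applying Proposition~\ref{prop:step} for $k=K-1,\dots,1$, we get a control $c^K$ and times $t_k^K$ such that
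\begin{equation}\label{eq:apart}
 t^K_k\le\sum_{i\ge k}\beta_i^{-1/2},\qquad|\tilde z^K_{N_k}(t_k^K)-z^K_{N_k}(t^K_k)|\ge\eps_k/20 .
\end{equation}
We set $c^K=0$ after $t_1^K$ and denote the force \eqref{eq:force} by $f^K$.

\emph{Passage to the limit.} Since $a>1+s$, the coordinates of $z^K(t)$ are dominated by a fixed element of $h^{1+s}$ of norm $o(1)$. Each coordinate is Lipschitz in time, uniformly in $K$. The same holds for $c^K$ with $h^{1+\sigma}$ in place of $h^{1+s}$. Along a subsequence, therefore,
\[
 z^K\to z\ \text{ in }h^{1+s},\qquad c^K\to c\ \text{ in }h^{1+\sigma},
\]
locally uniformly in time, and $t_k^K\to t_k$ for every $k$.

By Lemma~\ref{lem:dual}, $D\Psi(z^K)[c^K]$ converges locally uniformly in $H^\sigma$. The functions $E(z^K)$ converge in $H^{-1}$. They are $o(1)$ in $L^2$, by Lemma~\ref{lem:lac}(i) and by \eqref{eq:dual} applied to the one additional coordinate. Since $\sigma<0$, they converge in $H^\sigma$. Hence
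\[
 f^K\to f=D\Psi(z)[c]+\gamma E(z)\quad\text{in }C([0,T];H^\sigma_0)\ \text{ for every }T>0.
\]
With $u_0=\Psi(z(0))$, we have $\norm{u_0}_{H^s}+\sup_t\norm{f(t)}_{H^\sigma}=o(1)$.

The path $u=\Psi(z)$ is a trajectory for $(u_0,f)$. The data $\Psi(\tilde z^K(0))$ also tend to $u_0$ in $H^s$, because $N_K^{1+s}\eps_K\to0$. By Proposition~\ref{prop:compact}, a subsequence of $\Psi(\tilde z^K)$ converges to a trajectory $\tilde u$ for the same pair. Now \eqref{eq:apart} gives $\tilde u(t_k)\ne u(t_k)$ for every $k$, and $t_k\to0$. This proves (ii).

\emph{A continuum of trajectories.} Keep the force $f^K$ fixed and vary the initial rotation of the coordinate $N_K$ from $0$ to $1/4$. The difference in \eqref{eq:apart}, with $k=1$, varies continuously from zero to at least $\eps_1/20$. Given $\vartheta\in[0,\eps_1/20]$, choose the rotation for which it equals $\vartheta$. Proposition~\ref{prop:compact} yields a trajectory $u^\vartheta$ with
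\[
 |\Omega_{N_1}(u^\vartheta(t_1))-\Omega_{N_1}(u(t_1))|=\vartheta .
\]
These trajectories are distinct, which proves (i).

\emph{Truncated forces.} Let $\tau>0$. On $[\tau,\infty)$ the control $c$ is supported in a fixed finite set, so $f$ is bounded in $L^2$ there. Let $v$ be any trajectory for $(u_0,f)$. Let $v_\nu$ be the smooth solution with force $P_{\le\nu}f$ and $v_\nu(1)=P_{\le\nu}v(1)$.

The reflection $(t,x)\mapsto(1-t,-x)$ preserves the form of \eqref{eq:kdv} and changes the sign of $\gamma$. Propositions~\ref{prop:compact} and~\ref{prop:unique} thus apply in both time directions from $t=1$. The first shows that $\{v_\nu\}$ is relatively compact in $C([0,T];H^s)$. The second, with $\sigma=0$, shows that every limit equals $v$ on $[\tau,T]$ for each $\tau>0$, and hence on $[0,T]$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence was shown in Section~\ref{sec:compact}. Uniqueness holds for $s+\sigma\ge-1$ by Proposition~\ref{prop:unique}, and fails otherwise by Theorem~\ref{thm:branch}.

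For continuity, let $s+\sigma\ge-1$ and $(u_{0,j},f_j)\to(u_0,f)$, with trajectories $u_j$ and $u$. Choose a smooth solution $v_j$ within $1/j$ of $u_j$ in $C([0,j];H^s)$, whose force is within $1/j$ of $f_j$ in $L^1([0,j];H^\sigma)$. By Proposition~\ref{prop:compact}, every subsequence of $\{v_j\}$ has a further subsequence converging to a trajectory for $(u_0,f)$. This trajectory is $u$, so $u_j\to u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
Use the preceding construction with $s=\sigma$, so that $a>1+\sigma$. Choose a smooth cutoff $0\le\chi\le1$ which equals $1$ near $t=0$ and vanishes for $t\le-1/(2+2\gamma)$. Extend $z^K$ to $[-1,0]$ by
\[
 z^K=\chi(t)e^{-\gamma t}\sum_{k=1}^K\eps_ke^{i\theta_{N_k}}e_{N_k},\qquad\dot\theta_{N_k}=\omega_{N_k}(z^K),\qquad\theta_{N_k}(0)=0 .
\]
This path starts at zero and stays in $\mathcal Z_K$. It solves the differential equation in \eqref{eq:ref} with the control obtained by replacing $\chi$ by $\dot\chi$. That control is $o(1)$ in $h^{1+\sigma}$ and vanishes near $t=0$. As before, a subsequence of the forces \eqref{eq:force} converges to a small force which is continuous on $[-1,\infty)$ with values in $H^\sigma_0$.

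Rotating the coordinate $N_K$ by a constant angle gives a second path on $[-1,0]$. It starts at zero and ends at any chosen one of the perturbed data used above. The path and its control change by $O(N_K^{1+\sigma}\eps_K)$ in $h^{1+\sigma}$, so the limiting force is the same. Thus every $u^\vartheta$ extends to a trajectory on $[-1,\infty)$ with zero datum and this common force. A translation in time completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small\setlength{\itemsep}{1pt}

\bibitem{ABC} D. Albritton, E. Bru\'e, and M. Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier--Stokes equations}, Ann. of Math. \textbf{196} (2022), 415--455.

\bibitem{BDY} M. Bertola, B. Dubrovin, and D. Yang, \emph{Correlation functions of the KdV hierarchy and applications to intersection numbers over $\overline{\mathcal M}_{g,n}$}, Phys. D \textbf{327} (2016), 30--57.

\bibitem{BZ} J. L. Bona and B.-Y. Zhang, \emph{The initial-value problem for the forced Korteweg--de Vries equation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{126} (1996), 571--598.

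\bibitem{Bourgain} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II}, Geom. Funct. Anal. \textbf{3} (1993), 209--262.

\bibitem{Christ} M. Christ, \emph{Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation}, arXiv:math/0503366.

\bibitem{CCT} M. Christ, J. Colliander, and T. Tao, \emph{Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations}, Amer. J. Math. \textbf{125} (2003), 1235--1293.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$}, J. Amer. Math. Soc. \textbf{16} (2003), 705--749.

\bibitem{ET} M. B. Erdo\u gan and N. Tzirakis, \emph{Long time dynamics for forced and weakly damped KdV on the torus}, Commun. Pure Appl. Anal. \textbf{12} (2013), 2669--2684.

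\bibitem{Ghidaglia} J.-M. Ghidaglia, \emph{Weakly damped forced Korteweg--de Vries equations behave as a finite dimensional dynamical system in the long time}, J. Differential Equations \textbf{74} (1988), 369--390.

\bibitem{GMPR} N. Gismondi, K. Ma, M. Pathak, and A. F. Radu, \emph{Non-unique solutions to the periodic gKdV equation}, arXiv:2606.06916.

\bibitem{Goubet} O. Goubet, \emph{Asymptotic smoothing effect for weakly damped forced Korteweg--de Vries equations}, Discrete Contin. Dyn. Syst. \textbf{6} (2000), 625--644.

\bibitem{KMT} T. Kappeler, C. M\"ohr, and P. Topalov, \emph{Birkhoff coordinates for KdV on phase spaces of distributions}, Selecta Math. (N.S.) \textbf{11} (2005), 37--98.

\bibitem{KM} T. Kappeler and J.-C. Molnar, \emph{On the wellposedness of the KdV/KdV2 equations and their frequency maps}, Ann. Inst. H. Poincar\'e C \textbf{35} (2018), 101--160. Numbering as in arXiv:1605.06690.

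\bibitem{KMo} T. Kappeler and R. Montalto, \emph{Normal form coordinates for the KdV equation having expansions in terms of pseudodifferential operators}, Comm. Math. Phys. \textbf{375} (2020), 833--913; arXiv:1812.05391.

\bibitem{KP} T. Kappeler and J. P\"oschel, \emph{KdV \& KAM}, Springer, Berlin, 2003.

\bibitem{KST} T. Kappeler, F. Serier, and P. Topalov, \emph{On the symplectic phase space of KdV}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1691--1698.

\bibitem{KT} T. Kappeler and P. Topalov, \emph{Global wellposedness of KdV in $H^{-1}(\T,\R)$}, Duke Math. J. \textbf{135} (2006), 327--360.

\bibitem{Kato} T. Kato, \emph{On the Korteweg--de Vries equation}, Manuscripta Math. \textbf{28} (1979), 89--99.

\bibitem{KPV} C. E. Kenig, G. Ponce, and L. Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. \textbf{9} (1996), 573--603.

\bibitem{KV} R. Killip and M. Vi\c san, \emph{KdV is well-posed in $H^{-1}$}, Ann. of Math. \textbf{190} (2019), 249--305.

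\bibitem{KVZ} R. Killip, M. Vi\c san, and X. Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. \textbf{28} (2018), 1062--1090.

\bibitem{Molinet} L. Molinet, \emph{Sharp ill-posedness results for the KdV and mKdV equations on the torus}, Adv. Math. \textbf{230} (2012), 1895--1930.

\bibitem{Shan} M. Shan, \emph{Global attractors for the weakly damped forced periodic KdV equation in $H^{-1}$}, arXiv:2611.40485.

\bibitem{Tsugawa} K. Tsugawa, \emph{Existence of the global attractor for weakly damped, forced KdV equation on Sobolev spaces of negative index}, Commun. Pure Appl. Anal. \textbf{3} (2004), 301--318.

\bibitem{Vishik} M. Vishik, \emph{Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid. Parts I and II}, arXiv:1805.09426 and arXiv:1805.09440.

\bibitem{Yang} X. Yang, \emph{Global attractor for the weakly damped forced KdV equation in Sobolev spaces of low regularity}, NoDEA Nonlinear Differential Equations Appl. \textbf{18} (2011), 273--285.

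\end{thebibliography}
\end{document}
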